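# Social Status without Priors: Detail-Free Badge Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A website that rewards contributions with badges is trading social status for effort. The known optimal badge mechanisms assume linear costs and are tuned to the distribution of user abilities. For every status function, we construct anonymous mechanisms that know nothing about the users and have guarantees in every equilibrium. Users may have arbitrary private convex costs, including warm glow and capacity limits. The costs may be drawn independently from different distributions, and users may have any information about one another.

Our benchmark is the best reward schedule for the true prior, with its few largest contributions capped. For i.i.d. users it dominates every monotone badge mechanism under the corresponding cap. One mechanism is a constant approximation when the cap is at the second-largest contribution. Another is a $(2+\sqrt3+\varepsilon)$-approximation when polylogarithmically many contributions are capped. If costs are linear, all of its Bayes–Nash equilibria are $(1+\varepsilon)$-approximations, with no regularity assumption. The designer does need to know the status function: any anonymous monotone rule that ignores it loses a factor $\Omega(\log\log n)$.

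## 1. Introduction

Question-and-answer forums, review sites and wikis pay their contributors mostly in recognition. Immorlica, Stoddard and Syrgkanis [21] modeled this as an all-pay auction in which the value of a badge falls as more users hold it. For linear costs and i.i.d. regular abilities, they proved that total contributions are maximized by a leaderboard with a cutoff.

They also identified two obstacles to using this result. First, the cutoff depends on the ability distribution, and their simpler mechanisms only partly avoid this dependence. A single badge requires the median ability and can fail for convex status. A plain leaderboard can fail for concave status. Second, real contributors enjoy some of their work, and the paper leaves design under such a *warm glow* as the next problem. Real contributors also get tired, run out of time, and differ from each other in ways the site cannot see.

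We address three questions.

1. Can a mechanism that knows nothing about its users collect as much as the optimal mechanism?
2. What can be guaranteed when costs are nonlinear, users are not identically distributed, and the designer cannot choose the equilibrium?
3. Is there anything the designer must know?

### 1.1 Our Contributions

Our mechanisms set their rewards from the contributions they receive. The following heuristic conveys the idea. Suppose users care only about staying out of the bottom class. Choose a uniformly random post on the site. If it is its author's $t$-th post, give a badge to everyone with at least $t$ posts.

When the site has $T$ posts, one more post raises the $r$-th ranked user's chance of the badge by about $r/T$. If her cost per post is $1/v$ and she declines to write it, then $T\ge rv$. Among the $r$ ablest users, someone has rank at least $r$. So $T$ is at least $r$ times the $r$-th highest ability, for every $r$. This is what the best fixed threshold would collect.

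We make this argument rigorous for every status function and all convex costs. Let $\mathrm{OPT}_L$ be the best total contribution from anonymous reward schedules designed for the true prior, with contributions capped at the level that $L$ users exceed in expectation. Up to an arbitrarily small additive loss, we prove the following.

- **Any population size (Theorem 9).** An explicit mechanism collects $\mathrm{OPT}_2/195$ in every equilibrium, under every information structure.
- **Large populations (Theorem 10).** For $L$ polylogarithmic in $n$, a second mechanism collects $\mathrm{OPT}_L/(2+\sqrt3+\varepsilon)$ in the same generality. With linear costs, it collects $(1-\varepsilon)\mathrm{OPT}_L$ in every Bayes–Nash equilibrium.

In the model of [21], knowledge of the ability distribution is therefore asymptotically worthless, even when that distribution is irregular (Corollary 11). In both mechanisms a user's only action is her contribution. Her expected status is a continuous, nondecreasing, concave function of it, and equilibria always exist.

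Both mechanisms use the status function. Theorem 12 shows that no anonymous monotone rule can be a constant approximation without it.

## 2. Related Work

Optimal status design with a known prior is studied by Moldovanu, Sela and Shi [25], by Immorlica et al. [21], and by Xiao [30], who describes feasible status allocations by majorization. Recent work on prize design with nonlinear costs or objectives [3, 15, 28] concerns rank-order contests.

Apart from [21], the closest paper is by Greenwald, Oyakawa and Syrgkanis [16]. They show that splitting a prize among the top quarter of contributors is a constant approximation for costs $b^d/v$ with $d\ge2$ and i.i.d. abilities of monotone hazard rate. Feng and Hartline [13] give prior-independent revenue guarantees for the all-pay auction under a common budget and regularity. Chawla, Hartline and Nekipelov [8] and Hartline and Taggart [20] tune all-pay mechanisms for linear agents using samples of bids. We need no samples, regularity or parametric form for costs, and we compare with a capped benchmark. Other revenue guarantees for non-truthful auctions appear in [5, 19, 24].

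Truthful prior-free auctions are asymptotically optimal [29] and constant-competitive with capped benchmarks [11, 14], including when all agents share one budget [10]. They ask agents for their values before setting payments, which a badge system cannot do. A designer can also exploit what agents commonly know about the prior through additional messages [7]. Our mechanisms have no such messages.

We borrow several tools: revenue curves [6, 27], capped benchmarks [11, 14], ex ante feasibility [1], and the inference of values from first-order conditions [17]. Our reward formula resembles serial cost sharing [26]. The partition in Section 6 is a familiar discretization of concave functions, as in [18]. Section 7 uses proportional fairness [23] and Cover's iteration for log-optimal portfolios [9].

## 3. Status, Costs and Equilibrium

There are $n\ge2$ users. Each chooses a contribution $b_i\ge0$, and a badge mechanism assigns ordered badges, possibly at random. The *rank* of user $i$ is the number of users $j$, including $i$, with $b_j\ge b_i$.

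**Status.** As in [21], the status function $S$ is nonincreasing, with $S(0)>0=S(1)$. If $r$ users, including $i$, hold a badge at least as good as hers, she receives $s_r=S\big(\frac{r-1}{n-1}\big)$. Put
$$\rho(k)=s_1+\dots+s_k,\qquad \sigma(k)=\rho(k)/k .$$
Then $\rho$ is concave and nondecreasing, and $\sigma$ is nonincreasing. Let $x_i(b)$ be user $i$'s expected status. A mechanism is *monotone* if each $x_i$ is nondecreasing in $b_i$.

**Costs.** User $i$ has utility $x_i(b)-c_i(b_i)$. Her private cost $c_i:[0,\infty)\to\mathbb R\cup\{\infty\}$ is convex and lower semicontinuous, with $c_i(0)=0$ and $c_i(t)\to\infty$. The costs of different users are independent.

Linear costs $t/v_i$, with ability $v_i>0$, give the model of [21]. Subtracting a concave benefit gives warm glow, so costs may be negative. Infinite values represent capacity limits.

**Definition 1 (Equilibrium).** An equilibrium is a joint distribution of costs and contributions, consistent with the prior, in which each $b_i$ almost surely maximizes
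$$t\mapsto \mathbb E[x_i(t,b_{-i})\mid c_i,b_i]-c_i(t).$$
It is a *Bayes–Nash equilibrium* (BNE) if the pairs $(c_i,b_i)$ are independent. We write $\mathrm{APX}=\mathbb E\sum_i b_i$.

This is Bayes correlated equilibrium [4]. It covers every information structure in which users know their own costs.

## 4. Preliminaries and the Benchmark

**Lemma 2 (Feasible Status).** *The expected status vectors of lotteries over badge assignments are exactly the points of*
$$\mathcal P=\Big\{x\ge0:\ \sum_{i\in C}x_i\le\rho(|C|)\text{ for every set }C\text{ of users}\Big\}.$$

Our positive results use only this description. They therefore also apply to divisible prizes and to all-pay position auctions with private budgets.

**Revenue curves.** A *revenue curve* is a nonzero, concave, nondecreasing function $R$ on $[0,n]$ that has $R(0)=0$ and is linear between integers. With $s_{n+1}=0$, define
$$V(R)=\sum_{r=1}^n(s_r-s_{r+1})R(r),\qquad \varphi_k(r)=\frac{\min(r,k)}{\rho(k)} .$$
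The quantity $V(R)$ is Myerson's optimal revenue for a population whose $r$-th highest ability is $R(r)/r$. Every revenue curve can be written as $\sum_{k=1}^n\lambda_k\varphi_k$ with $\lambda\ge0$. Since $V(\varphi_k)=1$, we have $V(R)=\sum_k\lambda_k$. Concavity and monotonicity also give
$$\frac r{R(r)}\ge\frac j{R(j)}\ge\frac{\min(j,k)}{R(k)}\qquad(0<j\le r\le n,\ 0<k\le n).\tag{1}$$

**Definition 3 (Benchmark).** An *offer* consists of a bounded nondecreasing schedule $y:[0,\infty)\to[0,\infty)$ and best responses $z_i\in\arg\max(y-c_i)$. Each $z_i$ depends on $c_i$ and private randomness. Put
$$Y_i=y(z_i),\qquad N(t)=\sum_i\Pr[z_i>t],\qquad Q(u)=\sum_i\Pr[Y_i>u],$$
$$B_L=\int_0^\infty N(t)\,\mathbf 1\{N(t)\ge L\}\,dt .$$
The offer's *load on $k$* is $\int_0^\infty\min(k,Q(u))\,du$. A finite lottery over offers is *feasible* if its average load on each $k\in\{1,\dots,n\}$ is at most $\rho(k)$. Finally, $\mathrm{OPT}_L$ is the supremum of the average of $B_L$ over feasible lotteries.

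Equivalently, $B_L=\mathbb E\sum_i\min(z_i,\tau)$, where $\tau=\sup\{t:N(t)\ge L\}$ and $\sup\emptyset=0$. As in prior-free auctions [14], some cap is needed, because nothing reveals the scale of a lone outstanding user.

**Proposition 4.**

(a) *Suppose costs are deterministic and $L$ is an integer. Any offer with $(Y_1,\dots,Y_n)\in\mathcal P$ is feasible, and $B_L$ is its total contribution capped at the $L$-th largest contribution.*

(b) *Suppose costs are i.i.d. Take any monotone mechanism, possibly randomized, discriminatory and prior-dependent, and any BNE with contributions $z_j$. Then*
$$\mathrm{OPT}_L\ge\sum_j\mathbb E\min(z_j,\tau_j),\qquad \tau_j=\sup\{t:\Pr[z_j>t]\ge L/n\}.$$
*If costs are nondecreasing, the mechanism need not be monotone.*

(c) *In the linear, i.i.d., regular model of [21] with $n\ge3$, $\mathrm{OPT}_2$ is at least $1/9$ of the uncapped optimum.*

## 5. Mechanisms that Certify Their Own Performance

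Fix an arbitrarily small $\delta>0$. Let $\pi_i(b)$ be the right derivative of $x_i$ in $b_i$.

**Definition 5.** Let $\alpha\ge1$ and let $K\ge1$ be an integer. A mechanism is *$(\alpha,K)$-certified* if each $x_i$ is nondecreasing and concave in $b_i$, and there are revenue curves $R_b$, measurable in $b$, such that:

1. $V(R_b)\le\alpha\big(\sum_j b_j+\delta\big)$;
2. every user $i$ of rank $r>K$ has $\pi_i(b)\ge r/R_b(r)$.

By the second condition, a user who stops at rank $r$ suggests that her marginal ability is at most $R_b(r)/r$. By the first, a population with those abilities could not yield much more than has already been collected. The next lemma makes this reasoning valid when costs are nonlinear and users are uncertain of their ranks.

Fix an equilibrium of a certified mechanism. We may assume $\mathrm{APX}<\infty$. Then $\Gamma=\mathbb E R_b$ is a revenue curve. For an offer, let $D=\int_0^\infty\Gamma(Q(u))\,du$. Expanding $\Gamma$ in the functions $\varphi_k$ shows that every feasible lottery satisfies
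$$\text{average of }D\ \le\ V(\Gamma)\ \le\ \alpha(\mathrm{APX}+\delta).\tag{2}$$

**Lemma 6.** *Draw the responses $z_i$ of an offer using the equilibrium's costs and fresh private randomness. Let*
$$M_t=|\{i:b_i\le t<z_i\}|,\qquad f_k(M)=\sum_{r=K+1}^M\min(r,k).$$
*Then*
$$\int_{\{N>0\}}\frac{\Big(\mathbb E\sqrt{f_{N(t)}(M_t)}\Big)^2}{N(t)}\,dt\ \le\ D .$$

*Proof.* Let $\mu_i$ be the right derivative of $c_i$ at $b_i$. No small increase in $b_i$ is profitable, so Fatou's lemma gives
$$0\le\mathbb E[\pi_i(b)\mid c_i,b_i]\le\mu_i.\tag{3}$$
Let $C_t=\{i:b_i\le t<z_i\}$. We bound the marginal costs of these users from above using the offer, and from below using the equilibrium.

Put $g(k)=\Gamma(k)/k$ and $g(0)=\Gamma(1)$, so that $g$ is nonincreasing. For $i\in C_t$, convexity and the optimality of $z_i$ give
$$\mu_i(z_i-t)\le c_i(z_i)-c_i(t)\le Y_i-y(t).$$
Since $y$ is nondecreasing, $Q(u)\le N(t)$ whenever $u\ge y(t)$. Hence, if $g(N(t))>\xi$, every $u\in[y(t),Y_i)$ has $g(Q(u))>\xi$. When $b_i<z_i$, taking the supremum of $z_i-t$ over such $t$ yields
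$$\mu_i\,\big|\{t\in[b_i,z_i):g(N(t))>\xi\}\big|\le\big|\{u\in[0,Y_i):g(Q(u))>\xi\}\big|,$$
where $|\cdot|$ is Lebesgue measure. Integrate over $\xi>0$, sum over users and take expectations:
$$\int_0^\infty g(N(t))\,\mathbb E\sum_{i\in C_t}\mu_i\,dt\le\int_0^\infty Q(u)\,g(Q(u))\,du=D.\tag{4}$$

Now fix $t$ with $k=N(t)>0$. The $j$-th largest contributor in $C_t$ has rank at least $j$. By (1), $\sum_{i\in C_t}\pi_i\ge f_k(M_t)/R_b(k)$. Whether $i\in C_t$ depends only on $(c_i,b_i)$ and fresh randomness. So (3) and Cauchy–Schwarz give
$$\mathbb E\sum_{i\in C_t}\mu_i\ge\mathbb E\,\frac{f_k(M_t)}{R_b(k)}\ge\frac{\big(\mathbb E\sqrt{f_k(M_t)}\big)^2}{\Gamma(k)} .$$
Substituting into (4) proves the lemma. ∎

**Theorem 7.** *Consider an $(\alpha,K)$-certified mechanism. Let $0<\varepsilon\le1/10$ and $L=\max(K/\varepsilon,\,2/\varepsilon^4)$.*

(a) *If $K=1$, every equilibrium has $\mathrm{OPT}_2\le8(\alpha+1)(\mathrm{APX}+\delta)$.*

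(b) *Every equilibrium has $\mathrm{OPT}_L\le(2+\sqrt3+O(\varepsilon))\,\alpha\,(\mathrm{APX}+\delta)$.*

(c) *If costs are linear, every BNE has $(1-5\varepsilon)\mathrm{OPT}_L\le\alpha(\mathrm{APX}+\delta)$.*

It remains to construct certified mechanisms. Pad the contributions by setting $a_j=b_j+\delta/n$, and let $a^{-i}$ be $a$ with entry $i$ removed. For a positive vector $a$, write
$$n_a(t)=|\{j:a_j>t\}|,\qquad |a|=\sum_j a_j=\int_0^\infty n_a(t)\,dt.$$
Suppose we have a continuous, symmetric rule assigning a revenue curve $W^a$ to each positive vector of length $n-1$ or $n$. With $r_i(t)=1+n_{a^{-i}}(t)$, define
$$x_i(b)=\int_0^{b_i}\mathbf 1\{r_i(t)>K\}\,\frac{r_i(t)}{W^{a^{-i}}(r_i(t))}\,dt.\tag{5}$$
Each user thus faces a schedule determined by the other users. Note that $r_i(t)=n_a(t)$ for $t<b_i$.

**Lemma 8.** *The function $x_i$ in (5) is continuous in $b$, and nondecreasing and concave in $b_i$. A user of rank $r>K$ has $\pi_i\ge r/W^{a^{-i}}(r)$. If $x(b)\in\mathcal P$ for all $b$, the resulting badge mechanism has a BNE for every prior.*

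## 6. A Constant Approximation for Every Population

The curve $W$ must be large enough for (5) to be feasible, yet have a small value $V(W)$. We achieve both by dividing the ranks into blocks on which either $\rho$ or $\sigma$ is nearly constant.

Set $p_1=2$. Given $p_g$, let $p_{g+1}$ be the least $r\le n$ satisfying both
$$\rho(r)\ge2\rho(p_g)\quad\text{and}\quad\sigma(r)\le\sigma(p_g)/2 .$$
If there is none, set $p_{g+1}=n+1$ and stop. Block $g$ is $I_g=\{p_g,\dots,q_g\}$, where $q_g=p_{g+1}-1$. Set $k_g=p_g$ if $\sigma(q_g)>\sigma(p_g)/2$, and $k_g=q_g$ otherwise.

Write $a_{(r)}$ for the $r$-th largest entry of $a$. The **block mechanism** is (5) with $K=1$ and
$$W^a=10\sum_g T_g(a)\,\varphi_{k_g},\qquad T_g(a)=(p_g-1)\,a_{(p_g-1)}+\sum_{r\in I_g}a_{(r-1)} .$$

**Theorem 9 (Block Mechanism).** *For every $n$ and $S$, the block mechanism is feasible and $(70/3,1)$-certified. For every prior it has a BNE, and every equilibrium satisfies*
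$$\mathrm{APX}\ge\mathrm{OPT}_2/195-\delta .$$

When $s_1=\dots=s_{n-1}$, there is one block and marginal status is proportional to rank. This is the random-post rule of the introduction, up to normalization. We have not optimized the constant.

## 7. Asymptotically Optimal Mechanisms

To bring $\alpha$ close to $1$, we choose the curve more carefully. Define
$$\ell_k(R;a)=\int_{\{n_a\ge1\}}\varphi_k(n_a(t))\,\frac{n_a(t)}{R(n_a(t))}\,dt .$$
If everyone were rewarded at the marginal rates $r/R(r)$, this would be the status of the top $k$ users divided by $\rho(k)$. We therefore want $\ell_k\le1$ for all $k$, together with $V(R)=|a|$.

These are the optimality conditions for maximizing $\int n_a\log R(n_a)\,dt$ subject to $V(R)=|a|$. However, (5) uses a different curve for each user, so we also need the curve to change little when one user is removed. We obtain this stability by running only a few steps of an iteration.

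Fix $0<\varepsilon\le1/10$ and set
$$\mathcal K=\{\min(n,\lfloor(1+\varepsilon)^j\rfloor):j\ge0\},\qquad m=|\mathcal K|,$$
$$J=\Big\lceil\frac{\ln m}{\ln(1+\varepsilon)}\Big\rceil,\qquad K_0=\Big\lceil\frac{2^{J+1}}{\ln(1+\varepsilon)}\Big\rceil,\qquad K=\lceil K_0/\varepsilon\rceil .$$
Starting from $\lambda^0_k=|a|$ for all $k\in\mathcal K$, compute
$$R^j=\sum_{k\in\mathcal K}\lambda^j_k\varphi_k,\qquad\lambda^{j+1}_k=\lambda^j_k\,\ell_k(R^j;a).$$
Let $G^a(r)=\prod_{j=0}^{J-1}R^j(r)^{1/J}$ at integers, interpolated linearly. Geometric means preserve concavity and monotonicity, so $G^a$ is a revenue curve. The **balancing mechanism** is (5) with $W^a=(1+\varepsilon)^3G^a$.

**Theorem 10 (Balancing Mechanism).** *For every $n$ and $S$, the balancing mechanism is feasible and $((1+\varepsilon)^5,K)$-certified. It has a BNE for every prior. For some $L=O\big(\varepsilon^{-4}m^{1/\varepsilon}\big)$, where $m=O(\varepsilon^{-1}\log n)$, every equilibrium satisfies*
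$$\mathrm{APX}\ge\frac{\mathrm{OPT}_L}{2+\sqrt3+O(\varepsilon)}-\delta .$$
*If costs are linear, every BNE satisfies*
$$\mathrm{APX}\ge(1-O(\varepsilon))\,\mathrm{OPT}_L-\delta .$$

For bounded abilities the cap disappears in the limit.

**Corollary 11.** *Fix $S$, $\delta$ and $\bar z$. Suppose costs are i.i.d. and $c_i(\bar z)>S(0)$ almost surely. Let $\mathrm{OPT}$ be the supremum of expected total contribution over all monotone mechanisms and their BNE. Run the balancing mechanism with $\varepsilon=1/\log\log n$. As $n\to\infty$, uniformly over such priors:*

- *every equilibrium has $\mathrm{APX}\ge(2-\sqrt3)\,\mathrm{OPT}-o(n)$;*
- *if costs are linear, every BNE has $\mathrm{APX}\ge\mathrm{OPT}-o(n)$, and $\mathrm{OPT}$ may range over all badge mechanisms.*

In the model of [21], a single threshold already collects $\Omega(n)$ for any fixed ability distribution, provided $S$ is positive somewhere in $(0,1)$. The approximation ratio then tends to $1$.

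## 8. Lower Bounds

Suppose that the lottery over badge assignments must be chosen without knowing $S$. Call such a rule monotone if it is monotone for every $S$. Leaderboards, thresholds and their mixtures are examples.

**Theorem 12 (The Status Function Is Needed).** *For large $n$ and every anonymous monotone rule, there are a status function, an i.i.d. prior on nondecreasing convex costs, and a BNE with*
$$\mathrm{OPT}_{\sqrt n}=\Omega(\log\log n)\cdot\mathrm{APX},\qquad \mathrm{APX}>0 .$$

Since $\mathrm{OPT}_2\ge\mathrm{OPT}_{\sqrt n}$, the block mechanism with small $\delta$ collects $\Omega(\log\log n)$ times as much on the same instance.

The proof uses the one-sided maximal inequality, a consequence of Riesz's rising sun lemma. For nondecreasing $y$ and $\lambda>0$,
$$\big|\{\beta\in[t_0,t_1]:\ y(t)-y(\beta)>\lambda(t-\beta)\text{ for some }t\in(\beta,t_1]\}\big|\le\frac{y(t_1)-y(t_0)}\lambda.\tag{6}$$
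The same inequality shows that convex costs force a constant loss even when $S$ is known.

**Example.** Let $s_1=\dots=s_{n-1}=1$ with $n\ge3$, and take any anonymous monotone mechanism. Let $y(t)$ be a user's expected status when the others contribute independently and uniformly on $[0,1]$. By (6), at least half of the points $\beta\in[0,1]$ satisfy $y(t)-y(\beta)\le2(t-\beta)$ for all $t>\beta$. Call these points flexible.

Draw each user's $\beta$ uniformly. If it is flexible, give her the cost $2(t-\beta)^+$. Otherwise give her cost $0$ up to $\beta$ and infinite cost beyond. Contributing $\beta$ is then a BNE, with $\mathrm{APX}=n/2$.

The schedule $2\min(1/3,(t-\xi)^+)$ is feasible, since its height is $2/3$. Under it, flexible users with $\beta\in[\xi,\xi+1/3]$ are willing to contribute $\xi+1/3$, and all others are willing to contribute $\beta$. Averaging over $\xi\in[-1/3,1]$ shows that some $\xi$ gains at least $n/48$. Hence $\mathrm{OPT}_L\ge(25/24-o(1))\,\mathrm{APX}$ whenever $L=o(n)$.

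## 9. Conclusion

A badge designer who knows how status is valued needs no model of the users. Setting marginal rewards from the observed contributions gives a constant approximation for all convex costs, including warm glow, and is asymptotically optimal for linear costs.

Two quantitative questions remain. For convex costs, the best asymptotic ratio of an anonymous monotone mechanism lies between $25/24$ and $2+\sqrt3$. We also do not know whether the $\log\log n$ bound of Theorem 12 is tight.

## Appendix

### A.1 Proofs from Section 4

**Proof of Lemma 2.** In any assignment, the $j$-th best badge within a set $C$ yields status at most $s_j$. So every lottery gives a point of $\mathcal P$.

Conversely, $\mathcal P$ is a polymatroid. By [12], each of its vertices gives $s_1,\dots,s_k$ to some ordered list of $k\ge0$ users and $0$ to the rest. To realize a vertex, give the listed users distinct badges in that order and pool the others at the bottom, where they receive $s_n=0$. ∎

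**Proof of Proposition 4.** (a) The load on $k$ is the sum of the $k$ largest $Y_i$, and $\tau$ is the $L$-th largest $z_i$.

(b) Let $y_j(t)=\mathbb E\,x_j(t,z_{-j})$. In offer $j$, everyone faces $y_j$ and independently uses user $j$'s strategy. Choose $j$ uniformly. The average of $B_L$ is then the claimed sum.

Let $E_j$ be the event that $y_j(z_j)$ lies in the top $k/n$ fraction of its distribution, with ties broken by private randomness. The average load on $k$ is
$$\sum_j\int_0^\infty\min\Big(\frac kn,\Pr[y_j(z_j)>u]\Big)du=\sum_j\mathbb E[y_j(z_j)\mathbf 1_{E_j}]=\mathbb E\sum_jx_j(z)\mathbf 1_{E_j}.$$
By Lemma 2 and Jensen's inequality, this is at most $\mathbb E\,\rho(\sum_j\mathbf 1_{E_j})\le\rho(k)$.

If costs are nondecreasing and $y_j$ is not monotone, replace it by $\bar y_j(t)=\sup_{t'\le t}y_j(t')$. Then $\bar y_j(t)-c_j(t)\le y_j(z_j)-c_j(z_j)$ for all $t$. So $z_j$ remains a best response and its reward is unchanged.

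(c) Let $v(q)$ be the ability at quantile $q$, and let $\hat x(q)$ be the nonincreasing interim status in the optimal mechanism of [21]. The optimum is $n\int qv(q)\,(-d\hat x(q))$.

Offer $\hat x(0)/3$ to quantiles $q\le2/n$ and $\hat x(q)/3$ to the rest, with contributions given by Myerson's payment identity. By the computation in (b), the load on $k$ is at most $(\rho(k)+2s_1)/3\le\rho(k)$. The top $2/n$ of the types contribute equally, so the cap has no effect.

This offer moves the mass of $-d\hat x$ on $[0,2/n]$ to the point $2/n$ and divides everything by $3$. Since $qv(q)$ is concave and nonnegative on $[0,1]$, its value at $2/n$ is at least $1-2/n$ times any earlier value. The offer therefore retains a fraction $(1-2/n)/3\ge1/9$ of the optimum. ∎

### A.2 Proofs from Section 5

**Proof of Theorem 7.** By (2), it suffices to bound the capped contribution of a single offer in terms of $D$ and $\mathrm{APX}$.

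For (a) and (b), fix $t$ and put $k=N(t)$, $Z=|\{i:z_i>t\}|$ and $H_t=|\{i:b_i>t\}|$. Then $Z$ is a sum of independent Bernoulli variables with mean $k$. Also $M_t\ge Z-H_t$ and $\int\mathbb EH_t\,dt=\mathrm{APX}$. If a nonnegative function $\psi$ satisfies $f_k\ge\psi^2/2$, then for every $\theta>0$,
$$\frac{\big(\mathbb E\sqrt{f_k(M_t)}\big)^2}k\ge\frac{(\mathbb E\psi(M_t))^2}{2k}\ge\theta\,\mathbb E\psi(M_t)-\frac{\theta^2k}2.\tag{7}$$

(a) For $k\ge2$, take $\psi(M)=\min(M,k)\mathbf 1\{M\ge2\}$. When $M\ge2$,
$$f_k(M)\ge\frac{\min(M,k)}M\sum_{r=2}^Mr\ge\frac{\psi(M)^2}2 .$$

Keep each user counted by $Z$ independently with probability $2/k$, and let $Z'$ be the number kept. Markov's inequality gives $\Pr[Z'\ge2\mid Z]\le\psi(Z)/k$. A sum of independent Bernoulli variables with integer mean has that mean as a median [22]. Hence $\Pr[Z'\ge2]\ge1/2$, and so $\mathbb E\psi(Z)\ge k/2$.

The function $\psi$ is nondecreasing with increments at most $2$, so $\mathbb E\psi(M_t)\ge k/2-2\,\mathbb EH_t$. With $\theta=1/2$, the right side of (7) is at least $k/8-\mathbb EH_t$. Integrating over $\{N\ge2\}$ and applying Lemma 6 gives $B_2\le8D+8\,\mathrm{APX}$.

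(b) For $k\ge L$, take $\psi(M)=(\min(M,k)-K)^+$. Comparing the sum $f_k$ with an integral gives $f_k\ge\psi^2/2$. Since $\operatorname{Var}Z\le k$,
$$\mathbb E\psi(M_t)\ge k-\sqrt k-K-\mathbb EH_t\ge(1-2\varepsilon)k-\mathbb EH_t .$$
Lemma 6 and (7) now give
$$\big(\theta(1-2\varepsilon)-\theta^2/2\big)B_L\le D+\theta\,\mathrm{APX}.$$
Take $\theta=\sqrt3-1$, for which $(1+\theta)/(\theta-\theta^2/2)=2+\sqrt3$.

(c) Define $U(v)=\sup_{t\ge0}(vy(t)-t)$ and $P(u)=\sup_{v\ge0}(vu-U(v))$. The function $P$ is convex and nondecreasing, with $P(0)=0$. We have $U(v)\ge vY_i-z_i$, with equality at $v=v_i$. Thus $z_i=P(Y_i)$, and $v_i$ is a subgradient of $P$ at $Y_i$. Writing $w$ for the right derivative of $P$, it follows that $Y_i>u$ implies $v_i\ge w(u)$.

If $P(u)<\tau$, then $Q(u)\ge N(P(u))\ge L$. Therefore
$$B_L=\sum_i\mathbb E\int_0^{Y_i}w(u)\mathbf 1\{P(u)<\tau\}\,du\le\int_{\{Q\ge L\}}w(u)Q(u)\,du.\tag{8}$$

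Fix $u$ with $k=Q(u)\ge L$ and $w(u)>0$. Split the users with $Y_i>u$ into *low* and *high* users by comparing $b_i$ with a fixed threshold, using independent coins at ties. Choose the threshold and coins so that the expected number of low users is $\varepsilon k$.

In a BNE both counts are sums of independent Bernoulli variables. Let $E$ be the event that there are at least $(1-\varepsilon)\varepsilon k$ low users and at least $(1-2\varepsilon)k$ high users. Chebyshev's inequality gives $\Pr[E]\ge1-2/(\varepsilon^3k)\ge1-\varepsilon$.

On $E$, every low user has rank greater than $(1-2\varepsilon)k\ge K$. By (1), her marginal status is at least $(1-2\varepsilon)k/R_b(k)$. Using (3) and Cauchy–Schwarz,
$$\frac{\varepsilon k}{w(u)}\ge\mathbb E\sum_{i\text{ low}}\pi_i\ge(1-\varepsilon)(1-2\varepsilon)\,\varepsilon k^2\,\mathbb E\frac{\mathbf 1_E}{R_b(k)}\ge\frac{(1-\varepsilon)^3(1-2\varepsilon)\,\varepsilon k^2}{\Gamma(k)} .$$
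Hence $(1-5\varepsilon)\,w(u)Q(u)\le\Gamma(Q(u))$, and (8) gives $(1-5\varepsilon)B_L\le D$. ∎

**Proof of Lemma 8.** By (1), the integrand in (5) is nonnegative, nonincreasing and right-continuous in $t$. This gives monotonicity and concavity. Because of the padding, $r_i(b_i)$ is at least the rank of $i$, which gives the bound on $\pi_i$. The integral is a finite sum of interval lengths times rates, each continuous in $b$.

For existence we use Balder's theorem [2]. It gives an equilibrium in behavioral strategies when types are independent, action spaces are compact metric, and payoffs are bounded, measurable in types and continuous in actions.

The set $\{t:c_i(t)\le s_1\}$ is a compact interval $[0,\bar b_i]$ on which $c_i$ is continuous. Any contribution outside it is worse than $0$. Let user $i$'s action be a number in $[0,1]$, interpreted as a fraction of $\bar b_i$. Divide her payoff by $1+s_1+\max_{[0,\bar b_i]}|c_i|$. This leaves her best responses unchanged, and the theorem applies. ∎

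### A.3 Proof from Section 6

**Proof of Theorem 9.** We first claim that
$$\varphi_{k_g}(r)\ge\frac1{2\sigma(r)}\qquad(r\in I_g).\tag{9}$$
If $\sigma(q_g)>\sigma(p_g)/2$, the left side is $1/\sigma(p_g)$ and (9) follows. Otherwise the minimality of $p_{g+1}$ gives $\rho(q_g)<2\rho(p_g)$, and the left side is $r/\rho(q_g)\ge r/(2\rho(r))$.

*Feasibility.* Let $w_g=\int n_a(t)\mathbf 1\{n_a(t)\in I_g\}\,dt$, and put $a_{(n+1)}=0$. Since $a^{-i}_{(r-1)}\ge a_{(r)}$, every user $i$ satisfies
$$w_g=\sum_{r\in I_g}r\,(a_{(r)}-a_{(r+1)})\le(p_g-1)a_{(p_g)}+\sum_{r\in I_g}a_{(r)}\le T_g(a^{-i}).$$
Blocks with $w_g=0$ contribute nothing to (5). For the other blocks, (9) shows that the integrand at a level $t<b_i$ with $n_a(t)=r\in I_g$ is at most $r\sigma(r)/(5w_g)$.

In a set $C$ of $k$ users, at most $\min(k,n_a(t))$ contribute more than $t$. Hence
$$\sum_{i\in C}x_i\le\frac15\sum_g\max_{r\in I_g}\min\big(k\sigma(r),\rho(r)\big).$$
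We bound the terms in three groups.

- The block containing $k$, if any, has a term of at most $\rho(k)$.
- A block with $q_g<k$ has a term of at most $\rho(p_{g+1})\le\rho(k)$. These bounds at least double from block to block, so they sum to at most $2\rho(k)$.
- A block with $p_g>k$ has a term of at most $k\sigma(p_g)\le\rho(k)$. These bounds at least halve from block to block, so they also sum to at most $2\rho(k)$.

Thus $\sum_{i\in C}x_i\le\rho(k)$.

*Certificate.* Take $R_b=W^a$. Each $T_g$ is monotone in the order statistics, so $W^a\ge W^{a^{-i}}$. Lemma 8 then gives the second condition of Definition 5.

Since $r=\rho(r)/\sigma(r)$, we have $p_g\ge4p_{g-1}$ for every block $g\ge2$. With $p_0=1$, it follows that every block satisfies
$$(p_g-1)\,a_{(p_g-1)}\le\frac43\sum_{r=p_{g-1}}^{p_g-1}a_{(r)} .$$
So $\sum_gT_g(a)\le\frac73|a|$ and $V(R_b)\le\frac{70}3|a|$, where $|a|=\sum_jb_j+\delta$. The remaining claims follow from Lemma 8 and Theorem 7(a), as $8(70/3+1)<195$. ∎

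### A.4 Proofs from Section 7

**Proof of Theorem 10.**

*Step 1: value and load.* For every $j$,
$$V(R^{j+1})=\sum_{k\in\mathcal K}\lambda^j_k\,\ell_k(R^j;a)=\int n_a(t)\,dt=|a| .$$
In particular $\lambda^J_k\le|a|=\lambda_k^0$, so $\prod_{j<J}\ell_k(R^j;a)\le1$ for $k\in\mathcal K$. Also $V(R^0)=m|a|$. Hölder's inequality gives
$$V(G^a)\le m^{1/J}|a|\le(1+\varepsilon)|a|,\qquad\ell_k(G^a;a)\le1\quad(k\in\mathcal K).$$
Every integer $k\le n$ has some $k'\in\mathcal K$ with $k\le k'\le(1+\varepsilon)k$, and then $\varphi_k\le(1+\varepsilon)\varphi_{k'}$. Hence
$$\ell_k(G^a;a)\le1+\varepsilon\qquad(1\le k\le n).\tag{10}$$
The same statements hold for each $a^{-i}$.

*Step 2: stability.* Suppose user $i$ has rank greater than $K_0$, and put $\gamma=1/K_0$. Wherever $n_a$ and $n_{a^{-i}}$ differ, they differ by one and the smaller is at least $K_0$. So
$$n_{a^{-i}}\le n_a\le e^\gamma\, n_{a^{-i}}.$$

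Let $e_j$ be the largest absolute difference between the values of $\ln\lambda^j_k$ in the computations for $a$ and $a^{-i}$. Then $e_0\le\gamma$. Multiplying the argument of a revenue curve by a factor in $[1,e^\gamma]$ multiplies its value by a factor in the same interval. The two integrands defining $\ell_k$ therefore agree within a factor $e^{e_j+2\gamma}$.

It follows that $e_{j+1}\le2e_j+2\gamma$, and so $e_j\le3\cdot2^j\gamma\le\ln(1+\varepsilon)$ for $j<J$. Consequently
$$G^a/(1+\varepsilon)\le G^{a^{-i}}\le(1+\varepsilon)\,G^a.\tag{11}$$

*Step 3: feasibility.* If $K\ge n$ then $x=0$, so assume $K<n$. Fix any user $i$ and write $\nu(t)=n_{a^{-i}}(t)$. Since $\varphi_K(\nu)=1/\sigma(K)$ when $\nu\ge K$, inequality (10) for $a^{-i}$ gives
$$x_i\le\frac{1+1/K}{(1+\varepsilon)^3}\int_{\{\nu\ge K\}}\frac{\nu}{G^{a^{-i}}(\nu)}\,dt\le\frac{\sigma(K)}{1+\varepsilon}.\tag{12}$$
A set of $k\le K$ users thus receives at most $k\sigma(K)\le\rho(k)$.

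Now take a set of $k>K$ users. At most $K_0\le\varepsilon K$ of them have rank at most $K_0$. By (12), these receive at most $\varepsilon\rho(k)/(1+\varepsilon)$ in total. By (11) and (10), the others receive at most
$$\frac1{(1+\varepsilon)^2}\int_{\{n_a\ge1\}}\min(k,n_a)\frac{n_a}{G^a(n_a)}\,dt\le\frac{\rho(k)}{1+\varepsilon}.$$
The sum is at most $\rho(k)$.

*Step 4: certificate.* Take $R_b=(1+\varepsilon)^4G^a$. Step 1 gives $V(R_b)\le(1+\varepsilon)^5|a|$. For users of rank greater than $K$, (11) gives $R_b\ge W^{a^{-i}}$. By Lemma 8, the mechanism is certified and has a BNE.

Finally, $\ln(1+\varepsilon)\ge\varepsilon\ln2$ implies $2^J\le2m^{1/\varepsilon}$, so $K=O(\varepsilon^{-2}m^{1/\varepsilon})$. Parts (b) and (c) of Theorem 7 complete the proof. ∎

**Proof of Corollary 11.** No user contributes more than $\bar z$ in any equilibrium of any mechanism. The cap in Proposition 4(b) therefore removes at most $\bar zL/n$ per user. Thus $\mathrm{OPT}_L\ge\mathrm{OPT}-L\bar z$, and also $\mathrm{OPT}\le n\bar z$. Our choice of $\varepsilon$ gives $L=\exp(O((\log\log n)^2))=o(n)$. Apply Theorem 10. ∎

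### A.5 Proof from Section 8

**Proof of Theorem 12.** We first fix the contributions. We then choose a status function under which the rule gives weak marginal incentives, and finally costs that make these contributions an equilibrium.

*Contributions.* Let $H=\lfloor\frac12\log_2n\rfloor-1$. Each user independently draws a number $\beta$. For $h=1,\dots,H$, with probability $2^{-h}$ she has *scale* $h$ and $\beta$ is uniform on $[2^h,2^{h+1})$. Otherwise $\beta=0$. The expected total is $\frac32nH$.

For a bounded nondecreasing function $y$, define
$$\Delta_h(y)=\sum_{i\ge0}2^{-i}\big(y(2^{h+i+1})-y(2^{h+i})\big).$$
At least half of the points $\beta\in[2^h,2^{h+1})$ satisfy
$$y(t)-y(\beta)\le4\cdot2^{-h}\Delta_h(y)\,(t-\beta)\qquad\text{for all }t>\beta.\tag{13}$$
For $t\le2^{h+2}$ this follows from (6), since $y(2^{h+2})-y(2^h)\le2\Delta_h(y)$. For $t\in(2^{h+i},2^{h+i+1}]$ with $i\ge2$ it holds for every $\beta$, since the left side is at most $2^i\Delta_h(y)$ and $t-\beta\ge2^{h+i-1}$.

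*The status function.* For $1\le j\le H$, put $k_j=\lfloor n2^{-j}\rfloor$. Suppose one user contributes $t$ and the others contribute their draws. Let $F_j(t)$ be the probability that at most $k_j$ users, including her, hold a badge at least as good as hers. Monotonicity makes $F_j$ nondecreasing.

At most $k_j$ users can be in this position at once. Hence $F_j(2^{h+1})\le\min(1,2^{h+1-j})\le2^{(h+1-j)/2}$, and so
$$\sum_{h\ge1}\Delta_h(F_j)\le2,\qquad\Delta_h(F_j)\le5\cdot2^{(h-j)/2}.\tag{14}$$

For integers $4\le d\le\sqrt H$ and $1\le h\le H$, let $\mathcal J(d,h)$ be the set of $j\in\{1,\dots,H\}$ for which $(j-h)/d$ is an odd integer. Put
$$E(d,h)=\sum_{j\in\mathcal J(d,h)}2^{(j-h)/d}\,\Delta_h(F_j).$$
After summing over $d$, the coefficient of $\Delta_h(F_j)$ is at most $1$ if $j<h$, and at most $2\cdot2^{(j-h)/4}$ if $j>h$. So (14) gives $\sum_{d,h}E(d,h)=O(H)$.

Since $\sum_d1/d=\Omega(\log H)$, some $d$ has $\sum_hE(d,h)=O(H/(d\log H))$. Fix this $d$. By Markov's inequality, at least $H/2$ scales $h>d$ satisfy
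$$E(d,h)\le\eta:=\frac{C_0}{d\log H},$$
where $C_0$ is an absolute constant. Choose a set $\mathcal H$ of at least $H/(4d)$ such scales that are congruent modulo $2d$. They share the same set $\mathcal J=\mathcal J(d,h)$. Define
$$s_r=\sum_{j\in\mathcal J}2^{j/d}\,\mathbf 1\{r\le k_j\}.$$
A user's expected status is then $y=\sum_{j\in\mathcal J}2^{j/d}F_j$, and $\Delta_h(y)\le\eta\,2^{h/d}$ for $h\in\mathcal H$.

*Costs.* For $h\in\mathcal H$, let $\mu_h=4\eta\,2^{h/d-h}$ and $\theta_h=2^h/(8\eta)$. For large $n$ we have $\theta_h\ge2^{h+1}$.

Call a user *flexible* if her scale $h$ lies in $\mathcal H$ and her draw satisfies (13). Her cost is $\mu_h(t-\beta)^+$ up to $\theta_h$ and infinite beyond. Every other user has cost $0$ up to $\beta$ and infinite cost beyond. By (13) and monotonicity, contributing $\beta$ is a BNE. It has $\mathrm{APX}=\frac32nH$.

*A better offer.* Let
$$y^*(t)=\frac12\sum_{h\in\mathcal H}2^{h/d}\,\mathbf 1\{t\ge\theta_h\}.$$
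Since $\mu_h\theta_h=\frac122^{h/d}$, contributing $\theta_h$ is a best response for a flexible user of scale $h$. Contributing $\beta$ is a best response for everyone else.

Only users of scale at least $h$ reach $\theta_h$. Their expected number is at most $2n2^{-h}\le k_{h-d}$, and $h-d\in\mathcal J$. The load on $k$ is therefore at most
$$\sum_{h\in\mathcal H}2^{(h-d)/d}\min(k,k_{h-d})\le\rho(k),$$
so the offer is feasible.

For $h\in\mathcal H$ and $t\in[\theta_h/2,\theta_h)$, we have $N(t)\ge n2^{-h-1}\ge\sqrt n$. These intervals are disjoint, so
$$\mathrm{OPT}_{\sqrt n}\ge\frac{|\mathcal H|\,n}{32\,\eta}=\Omega(nH\log H)=\Omega(\log\log n)\cdot\mathrm{APX}.\qquad∎$$
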